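\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sg}{\mathbb S}
\newcommand{\TR}{\mathcal T\mathbb R_0}
\newcommand{\PP}{\mathbf P}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\MacP}{MacP}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Hyperfield Grassmannians and covector cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anderson and Davis compared the Grassmannians of the real field, the sign hyperfield, and the tropical real hyperfield. The hard part of their theorem says that every mod 2 cohomology class of the real Grassmannian comes from the space of oriented matroids. This paper gives a short proof of the whole theorem, in which that part follows from covector elimination and the Mayer--Vietoris sequence.
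\end{abstract}

\section{Introduction}

In \cite{AD19} Anderson and Davis attached a Grassmannian $\Gr(r,F^n)$ to each topological hyperfield $F$, by topologizing the set of $F$-matroids of Baker and Bowler \cite{BB}. For $F=\R$ one recovers the space of $r$-planes in $\R^n$. For the sign hyperfield $\Sg$ one gets a finite space. Its points are those of the \emph{MacPhersonian} $\MacP(r,n)$, the poset of oriented matroids of rank $r$ on $n$ elements. Their main theorem, Theorem~\ref{thm:main} below, compares these spaces with each other and with the Grassmannian of the tropical real hyperfield $\TR$.

The purpose of this paper is to give an elementary proof of that theorem. The proof in \cite{AD19} quotes McCord's theorem on posets \cite{McC} and the main result of \cite{AD02}, and most of the work lies in the latter. There one starts from the combinatorial sphere bundle of Gelfand and MacPherson \cite{GM}, whose fiber over an oriented matroid is its poset of nonzero covectors. The Topological Representation Theorem shows that the fibers are spheres. Quillen's Theorem~B and a criterion of Babson show that they form a quasifibration, which therefore has Stiefel--Whitney classes. Finally a comparison theorem, resting on a semi-algebraic triangulation of $\Gr(r,\R^n)$, matches these with the usual classes. We know of no other proof in the literature.

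We avoid all of these steps by changing the fiber. To an oriented matroid $M$ we attach the open cone
\[
W(M)=\{x\in\R^n : \sign(x)\geq X \text{ for some nonzero covector $X$ of $M$}\}.
\]
It has three useful properties.
\begin{enumerate}
\item It projects onto $\R^r-\{0\}$, one coordinate at a time, with convex fibers. So its image in $\R\PP^{n-1}$ is homotopy equivalent to $\R\PP^{r-1}$.
\item The cones are nested: $M\leq M'$ implies $W(M')\subseteq W(M)$. So over the smallest neighborhood of $M$ the family of cones retracts to a single fiber.
\item If a subspace $V$ realizes $M$, then $V-\{0\}\subseteq W(M)$. So the comparison with the tautological bundle is an inclusion on each fiber.
\end{enumerate}
The first two let us apply Grothendieck's projective bundle definition of characteristic classes \cite{Gro} directly on the finite space $\Gr(r,\Sg^n)$. The third shows that the resulting classes pull back to the Stiefel--Whitney classes. This proves the cohomological assertion in the following.

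\begin{theorem}[{\cite[Theorem 1.1]{AD19}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item The order complex $\|\MacP(r,n)\|$ maps to $\Gr(r,\Sg^n)$ by a weak homotopy equivalence.
\item The sign map $\R\to\Sg$ and the inclusion $\Sg\to\TR$ are morphisms of topological hyperfields. Of the induced continuous maps
\[
\Gr(r,\R^n)\xrightarrow{\ \mu\ }\Gr(r,\Sg^n)\xrightarrow{\ \iota\ }\Gr(r,\TR^n),
\]
$\mu$ is surjective on mod 2 cohomology and $\iota$ is a homotopy equivalence.
\end{enumerate}
\end{theorem}

The new argument occupies Sections~\ref{sec:cones} and~\ref{sec:macp}. To make the proof complete, Section~\ref{sec:grass} treats $\iota$ by the homotopy of \cite{AD19}, and Section~\ref{sec:posets} proves Part~1 by an explicit lifting formula, without quoting McCord's theorem. Besides basic algebraic topology we assume only the textbook facts on covectors listed in Section~\ref{sec:covectors} and those on the real Grassmannian listed in Section~\ref{sec:macp}.

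Throughout, $I=[0,1]$ and $H^*$ is singular cohomology with coefficients in $\mathbb F_2$. We take $1\leq r\leq n$, since for $r=0$ all the spaces are points.

\section{Hyperfield Grassmannians}\label{sec:grass}

This section follows \cite{BB} and \cite{AD19}, where the general definitions can be found. We need three topological hyperfields. Each is a subset of $\R$ with the usual multiplication and a commutative, multivalued addition $\boxplus$.
\begin{itemize}
\item The field $\R$ has its usual addition and topology.
\item In $\Sg=\{-1,0,1\}$ we have $a\boxplus 0=a\boxplus a=\{a\}$ and $1\boxplus-1=\Sg$. The proper open sets are the subsets of $\{-1,1\}$.
\item In $\TR$, whose underlying set is $\R$, we have $a\boxplus b=\{a\}$ if $|a|>|b|$ or $a=b$, and $a\boxplus-a=[-|a|,|a|]$. The proper open sets are the usual open subsets of $\R-\{0\}$.
\end{itemize}
A \emph{morphism} is a continuous map $h$ which preserves $0$, $1$ and products and satisfies $h(a\boxplus b)\subseteq h(a)\boxplus h(b)$. From the list one reads off that $\sign:\R\to\Sg$, $\sign:\TR\to\Sg$, and the inclusion $\Sg\to\TR$ are morphisms.

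\begin{definition}
A \emph{Grassmann--Pl\"ucker function} of rank $r$ on a finite set $E$ is a nonzero alternating function $\chi:E^r\to F$ such that
\[
0\in\mathop{\boxplus}_{k=0}^{r}\,(-1)^k\,\chi(i_0,\dots,\widehat{i_k},\dots,i_r)\,\chi(i_k,j_1,\dots,j_{r-1})
\]
for all $i_0,\dots,i_r,j_1,\dots,j_{r-1}\in E$. Its class $[\chi]$ in $\PP(F^{E^r})=(F^{E^r}-\{0\})/F^\times$ is an \emph{$F$-matroid}. For $E=\{1,\dots,n\}$, the \emph{Grassmannian} $\Gr(r,F^n)$ is the subspace of this quotient space formed by the $F$-matroids.
\end{definition}

These are the strong $F$-matroids of \cite{BB}; for our three hyperfields they are the same as the weak ones. The Pl\"ucker embedding identifies $\Gr(r,\R^n)$ with the usual Grassmannian. A morphism $h$ induces a continuous map $[\chi]\mapsto[h\circ\chi]$ of Grassmannians, and this defines $\mu$ and $\iota$.

\begin{proposition}\label{prop:tropical}
The map $\iota$ is a homotopy equivalence.
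\end{proposition}

\begin{proof}
The morphism $\sign:\TR\to\Sg$ induces a map $\rho$ with $\rho\iota=\mathrm{id}$. For $u\in I$ define $h_u:\TR\to\TR$ by $h_u(0)=0$ and $h_u(a)=\sign(a)|a|^u$ for $a\neq0$. This is jointly continuous, since the preimage of a proper open set is an open subset of $(\R-\{0\})\times I$. Each $h_u$ is a morphism: $h_0$ is the composite $\TR\to\Sg\to\TR$, and the others are odd, increasing, multiplicative bijections. The product of a quotient map with $\mathrm{id}_I$ is a quotient map, so $([\chi],u)\mapsto[h_u\circ\chi]$ is continuous on $\PP(\TR^{E^r})\times I$. It restricts to a homotopy from $\iota\rho$ to the identity of $\Gr(r,\TR^n)$.
\end{proof}

\section{The poset topology}\label{sec:posets}

We topologize a finite poset $P$ by taking the upper order ideals as open sets. The smallest neighborhood of $p$ is then $U_p=\{q:q\geq p\}$.

The topology on $\Sg$ comes from the order with $0<1$ and $0<-1$, so the topology on a finite power of $\Sg$ comes from the componentwise order. Hence a subset of $\PP(\Sg^{E^r})$ is open exactly when it is an upper ideal for the order
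\[
[\chi]\leq[\chi']\iff \chi\leq\chi'\ \text{ or }\ \chi\leq-\chi'.
\]
An $\Sg$-matroid is an oriented matroid, given by its pair of chirotopes $\pm\chi$, and this order is the weak map order that defines the MacPhersonian. Passing to the subspace of $\Sg$-matroids, we find that $\Gr(r,\Sg^n)=\MacP(r,n)$ as topological spaces.

The \emph{order complex} $\|P\|$ is the space of those $x\in\R_{\geq0}^P$ with $\sum_p x_p=1$ whose support is a chain. Let $\varphi:\|P\|\to P$ take $x$ to the greatest element of its support. It is continuous, because $\varphi^{-1}(U_p)=\bigcup_{q\geq p}\{x:x_q>0\}$.

The following lifting property is due to Wofsey \cite[Theorem 3.5]{Wof}; see the account in \cite{Gav}. We give a direct proof.

\begin{lemma}\label{lem:lift}
Let $A$ be a closed subset of a metric space $Z$, and let $f:Z\to P$ and $g:A\to\|P\|$ be continuous maps with $\varphi g=f|_A$. Then $g$ extends to a continuous $\tilde f:Z\to\|P\|$ with $\varphi\tilde f=f$.
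\end{lemma}

\begin{proof}
For $p\in P$ let $C_p$ be the closed set $Z-f^{-1}(U_p)$. The coordinate $g_p$ vanishes on $A\cap C_p$. By Tietze's theorem some continuous function $Z\to I$ equals $g_p$ on $A$ and $0$ on $C_p$. Add to it the distance to $A\cup C_p$ (read as $1$ if this set is empty), and call the result $\lambda_p$. Then $\lambda=g$ on $A$, and for every $z\in Z$ the support of $\lambda(z)$ has greatest element $f(z)$. Put
\[
\nu_p=\max\Bigl(0,\ \lambda_p-\sum_{q\text{ incomparable to }p}\lambda_q\Bigr).
\]
If $p$ and $q$ are incomparable, then $\nu_p(z)$ and $\nu_q(z)$ are not both positive, as that would give $\lambda_p(z)>\lambda_q(z)>\lambda_p(z)$. So the support of $\nu(z)$ is a chain inside the support of $\lambda(z)$. Moreover $\nu_p(z)=\lambda_p(z)$ whenever $p$ is comparable to everything in the support of $\lambda(z)$. Thus $\nu_{f(z)}(z)>0$ for all $z$, and $\nu=g$ on $A$. Take $\tilde f=\nu/\sum_p\nu_p$.
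\end{proof}

\begin{corollary}[McCord \cite{McC}]
For a finite poset $P$, the map $\varphi$ is a weak homotopy equivalence.
\end{corollary}

\begin{proof}
For every $k\geq0$ and every base point, the lemma for $(Z,A)=(S^k,\mathrm{pt})$ shows that $\varphi$ is surjective on $\pi_k$, and the lemma for $(D^{k+1},S^k)$ shows that it is injective.
\end{proof}

The case $P=\MacP(r,n)$ is Part~1 of Theorem~\ref{thm:main}.

\section{Covector cones}\label{sec:cones}

\subsection{Covectors}\label{sec:covectors}

The background in this subsection is from Chapter~3 of \cite{BLSWZ}. It belongs to the translation between the axiom systems for oriented matroids, and involves no topology.

Let $M=[\chi]$ be an oriented matroid of rank $r$ on $E$. A \emph{basis} is a set $\{b_1,\dots,b_r\}$ with $\chi(b_1,\dots,b_r)\neq0$, and a \emph{loop} is an element lying in no basis. The \emph{cocircuits} are the nonzero elements of $\Sg^E$ of the form $\pm\chi(\,\cdot\,,j_1,\dots,j_{r-1})$. The \emph{composition} $X\circ Y$ of two sign vectors agrees with $X$ where $X$ is nonzero and with $Y$ elsewhere. The \emph{covectors} are $0$ and all compositions of cocircuits. In particular the negative of a covector is a covector, and covectors vanish on loops. We will use the following facts.
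\begin{enumerate}
\item[(V1)] The minimal nonzero covectors are the cocircuits.
\item[(V2)] (Elimination) If $X,Y$ are covectors with $X(e)Y(e)=-1$, there is a covector $Z$ with $Z(e)=0$ and with $Z(a)=(X\circ Y)(a)$ whenever $X(a)Y(a)\neq-1$.
\item[(V3)] If $B$ is a basis, every element of $\Sg^B$ is the restriction of a covector, and no nonzero covector vanishes on all of $B$.
\item[(V4)] If the restriction of $\chi$ to $(E-\{e\})^r$ is nonzero, it defines an oriented matroid $M\backslash e$, whose covectors are the restrictions of those of $M$. If $e$ is not a loop, $\chi(\,\cdot\,,\dots,\,\cdot\,,e)$ defines an oriented matroid $M/e$ of rank $r-1$ on $E-\{e\}$, whose covectors are the restrictions of the covectors of $M$ vanishing at $e$.
\item[(V5)] For $V\in\Gr(r,\R^n)$, the covectors of $\mu(V)$ are the sign vectors of the elements of $V$.
\end{enumerate}

\subsection{Topology of the cones}

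\begin{definition}
The \emph{covector cone} $W(M)$ is the set of $x\in\R^E$ such that $\sign(x)\geq X$ for some nonzero covector $X$ of $M$. It is an open subset of $\R^E-\{0\}$, invariant under $\R^\times$. We write $\PP W(M)$ for its image in the projective space $\PP(\R^E)$.
\end{definition}

\begin{example}
Let $M$ be the oriented matroid of the plane $x_3=x_1+x_2$ in $\R^3$. Its cocircuits are $\pm(1,0,1)$, $\pm(0,1,1)$ and $\pm(1,-1,0)$. Forgetting $x_3$ maps $W(M)$ onto $\R^2-\{0\}$. The fiber is $(0,\infty)$ where $x_1,x_2\geq0$, it is $(-\infty,0)$ where $x_1,x_2\leq0$, and it is $\R$ elsewhere.
\end{example}

The key lemma says that the general case looks like this example. Let $t\in H^1(\PP(\R^E))$ be the first Stiefel--Whitney class of the tautological line bundle. We also write $t$ for its restrictions and pullbacks.

\begin{lemma}\label{lem:fiber}
For any basis $B$ of $M$, coordinate projection gives a homotopy equivalence $\PP W(M)\to\PP(\R^B)$. The classes $1,t,\dots,t^{r-1}$ form a basis of $H^*(\PP W(M))$.
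\end{lemma}

\begin{proof}
Let $B\subseteq A\subseteq E$. Call a nonzero covector $X$ a \emph{witness} for $y\in\R^A$ if $X|_A\leq\sign(y)$, and let $W_A$ be the set of $y$ that have a witness. Then $W_E=W(M)$, and $W_B=\R^B-\{0\}$ by (V3). For $e\in E-A$ we show that the projection $W_{A\cup\{e\}}\to W_A$ is an $\R^\times$-equivariant homotopy equivalence. The first assertion follows by composing these projections.

The fiber over $y\in W_A$ is
\[
L_y=\{s\in\R: \sign(s)\geq X(e)\text{ for some witness $X$ for $y$}\}.
\]
Two witnesses $X,Y$ for $y$ have no opposite signs on $A$. If they have opposite signs at $e$, then (V2) gives a covector $Z$ with $Z(e)=0$ and $Z|_A=(X\circ Y)|_A$. This is again a witness, since $0\neq X|_A\leq Z|_A\leq\sign(y)$. So there are only three cases:
\begin{itemize}
\item some witness vanishes at $e$, and $L_y=\R$;
\item every witness is positive at $e$, and $L_y=(0,\infty)$;
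\item every witness is negative at $e$, and $L_y=(-\infty,0)$.
\end{itemize}
For a nonzero covector $X$, the continuous function
\[
m_X(y)=\max\bigl(0,\ \min\{X(a)y_a: a\in A,\ X(a)\neq0\}\bigr)
\]
is positive exactly when $X$ is a witness for $y$. Hence $\sigma(y)=\sum_{X\neq0}X(e)\,m_X(y)$ lies in $L_y$ in all three cases. Also $\sigma(cy)=c\,\sigma(y)$ for $c\in\R^\times$, because $m_X$ is positively homogeneous and $m_X(-y)=m_{-X}(y)$. As each $L_y$ is convex,
\[
(y,s)\longmapsto\bigl(y,\ (1-u)s+u\,\sigma(y)\bigr),\qquad u\in I,
\]
is an equivariant deformation retraction of $W_{A\cup\{e\}}$ onto the graph of $\sigma$, which projects homeomorphically to $W_A$.

Finally, projection to $\R^B$ is injective on each line belonging to $\PP W(M)$. So the tautological bundle of $\PP(\R^B)\cong\R\PP^{r-1}$ pulls back to that of $\PP W(M)$, and the second assertion follows.
\end{proof}

The next lemma is a standard property of weak maps (cf.\ \cite[Section 7.7]{BLSWZ}), stated in terms of cones.

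\begin{lemma}\label{lem:nested}
If $M\leq M'$, then $W(M')\subseteq W(M)$.
\end{lemma}

\begin{proof}
We induct on $|E|$. Choose chirotopes $\chi\leq\chi'$. By (V1) it suffices to find a nonzero covector of $M$ below each cocircuit $X=\pm\chi'(\,\cdot\,,j_1,\dots,j_{r-1})$ of $M'$. If $r=1$, then $\pm\chi$ will do. Otherwise $X$ vanishes at $e=j_1$. Let $(N,N')$ be $(M\backslash e,M'\backslash e)$ if $e$ is a loop of $M$, and $(M/e,M'/e)$ if it is not. Since $\chi\leq\chi'$, these minors are defined and $N\leq N'$. By (V4) the restriction of $X$ is a nonzero covector of $N'$, so by induction it lies above a nonzero covector $Y$ of $N$. In both cases, extending $Y$ by zero gives a covector of $M$ below $X$.
\end{proof}

\begin{remark}
The complement of $W(M)$ is indexed by the sign vectors containing no cocircuit, that is, by the acyclic signed sets of the dual of $M$. So Lemma~\ref{lem:fiber} is a relative of the sphericity theorems for acyclic sets of Edelman \cite{Ede} and of Edelman, Reiner and Welker \cite{ERW}. For a single oriented matroid, \v{Z}ivaljevi\'c \cite{Ziv} relates cocircuits to powers of $t$.
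\end{remark}

\section{The MacPhersonian and Stiefel--Whitney classes}\label{sec:macp}

Let $P=\MacP(r,n)=\Gr(r,\Sg^n)$. Our substitute for a projective bundle over $P$ is the subspace
\[
T=\{(M,\ell):\ell\in\PP W(M)\}\subseteq P\times\R\PP^{n-1},
\]
with projection $\pi:T\to P$. The class $t\in H^1(T)$ comes from the second factor. The usual proof of the Leray--Hirsch theorem works for $\pi$, with Lemma~\ref{lem:nested} in place of local triviality.

\begin{proposition}\label{prop:free}
$H^*(T)$ is a free $H^*(P)$-module with basis $1,t,\dots,t^{r-1}$.
\end{proposition}

\begin{proof}
We show that for every open $U\subseteq P$ the map
\[
\theta_U:\bigoplus_{i=0}^{r-1}H^{*-i}(U)\to H^*(\pi^{-1}U),\qquad (a_i)\mapsto\sum_i\pi^*(a_i)\,t^i,
\]
is an isomorphism.

First let $U=U_M$. Define $c:U_M\times I\to U_M$ by $c(N,0)=M$ and $c(N,u)=N$ for $u>0$. A proper open subset $O$ of $U_M$ omits $M$, so $c^{-1}(O)=O\times(0,1]$. Thus $c$ is continuous, and $U_M$ is contractible. By Lemma~\ref{lem:nested}, the homotopy $(N,\ell,u)\mapsto(c(N,u),\ell)$ stays inside $\pi^{-1}U_M$. It is a deformation retraction of that space onto $\{M\}\times\PP W(M)$. So $\theta_{U_M}$ is an isomorphism by Lemma~\ref{lem:fiber}.

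In general we induct on $|U|$, starting from the empty set. If $M$ is minimal in $U$, then $U$ is the union of the open sets $U_M$ and $U-\{M\}$, which meet in $U_M-\{M\}$. The claim holds for the first of these three sets by the above, and for the other two by induction. The maps $\theta$ are induced by cochain maps, namely pullback followed by cup product with powers of a fixed cocycle representing $t$. They therefore map the Mayer--Vietoris sequences of this open cover to that of its preimage under $\pi$. (These sequences require no separation axioms.) The five lemma completes the induction.
\end{proof}

\begin{definition}
Let $\omega_i\in H^i(P)$, for $1\leq i\leq r$, be the unique classes such that
\begin{equation}\label{eq:relation}
t^r=\sum_{i=1}^r\pi^*(\omega_i)\,t^{r-i}\quad\text{in }H^r(T).
\end{equation}
\end{definition}

Now let $w_1,\dots,w_r$ be the Stiefel--Whitney classes of the tautological bundle $\gamma$ over $\Gr(r,\R^n)$, and let
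\[
\PP(\gamma)=\{(V,\ell):\ell\subseteq V\}\subseteq\Gr(r,\R^n)\times\R\PP^{n-1}.
\]
We recall two classical facts.
\begin{enumerate}
\item[(G1)] $H^*(\PP(\gamma))$ is a free $H^*(\Gr(r,\R^n))$-module with basis $1,t,\dots,t^{r-1}$, and $t^r=\sum_{i=1}^r w_it^{r-i}$ \cite[Chapter 17]{Hus}.
\item[(G2)] The $w_i$ generate the ring $H^*(\Gr(r,\R^n))$, and $H^*(\Gr(r,\R^\infty))$ is the polynomial ring $\mathbb F_2[w_1,\dots,w_r]$ \cite[Section 7]{MS}.
\end{enumerate}

With the next result the proof of Theorem~\ref{thm:main} is complete.

\begin{theorem}\label{thm:sw}
We have $\mu^*\omega_i=w_i$ for all $i$. Hence $\mu^*:H^*(\Gr(r,\Sg^n))\to H^*(\Gr(r,\R^n))$ is surjective.
\end{theorem}

\begin{proof}
By (V5), $V-\{0\}\subseteq W(\mu(V))$ for every $V$. So $\mu\times\mathrm{id}$ restricts to a continuous map $\PP(\gamma)\to T$, which covers $\mu$ and pulls $t$ back to $t$. It carries \eqref{eq:relation} to the relation $t^r=\sum_i(\mu^*\omega_i)\,t^{r-i}$ in $H^*(\PP(\gamma))$. Now (G1) gives $\mu^*\omega_i=w_i$, and (G2) gives surjectivity.
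\end{proof}

Although Theorem~\ref{thm:main} no longer depends on it, the stable theorem quoted in \cite{AD19} also follows. Adjoining a loop embeds $\MacP(r,n)$ in $\MacP(r,n+1)$, compatibly with $\mu$. Let $\|\MacP(r,\infty)\|$ be the CW complex obtained as the union of the order complexes.

\begin{corollary}[{\cite[Theorem A]{AD02}}]
There is a continuous map $\tilde\mu:\Gr(r,\R^\infty)\to\|\MacP(r,\infty)\|$ with $\varphi\tilde\mu=\mu$ for which $\tilde\mu^*$ is a split surjection of mod 2 cohomology rings.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:lift}, applied in turn to the pairs $(\Gr(r,\R^{n+1}),\Gr(r,\R^n))$, constructs $\tilde\mu$. Adjoining a loop to $M$ and a zero coordinate to $\ell$ maps the space $T$ for $n$ to the one for $n+1$ and preserves $t$. By uniqueness in \eqref{eq:relation}, the classes $\omega_i$ for different $n$ are compatible. Over a field, the cohomology of an increasing union of CW subcomplexes is the inverse limit of their cohomologies. So the $\varphi^*\omega_i$ define classes $\tilde\omega_i$ on $\|\MacP(r,\infty)\|$, and $\tilde\mu^*\tilde\omega_i=w_i$ by Theorem~\ref{thm:sw}. By (G2), $w_i\mapsto\tilde\omega_i$ defines a ring homomorphism splitting $\tilde\mu^*$.
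\end{proof}

\end{document}
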